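\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\RR{\mathcal{R}}
\def\NN{\mathcal{N}}
\def\e{\mathrm{e}}
\def\dd{\mathrm{d}}
\def\<{\langle} \def\>{\rangle}

\numberwithin{equation}{section}
\newtheorem{theo}{\textsc{Theorem}}
\newtheorem{lem}[theo]{\textsc{Lemma}}
\newtheorem{remark}{Remark}

\title{Weak type $(1,1)$ of Riesz transform on $\HH^n\times M$\\
and other complete manifolds by repeated truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1.0cm}

{\bf Abstract.} We give a short proof of the theorem of Li and Zhu that the Riesz transform on $\HH^n\times M$ is of weak type $(1,1)$. Like the recent proof of Chen, Jiang, Li and Li, it works on every complete Riemannian manifold and gives the constant $2$ for real functions. It uses no obstacle problem, no compactness argument and no property of the heat or Poisson semigroup. We run a finite, explicit recursion along a discrete Cauchy-Riemann system and check that one quadratic quantity is monotone. The tools are the spectral theorem and the chain rule for a truncated Sobolev function.

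\section{Introduction and main results}

For the Riesz transform on a manifold, the $L^2$ estimate is an identity, and the range $1<p<2$ is governed by the behavior at $p=1$. We begin by fixing notation. Let $\NN$ be a complete Riemannian manifold with measure $\mu$, gradient $\nabla$ and Laplace-Beltrami operator $\Delta$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\<\cdot,\cdot\>$ for the $L^2$ inner product, both for functions and for vector fields. Functions are real-valued unless stated otherwise. The Riesz transform $\RR=\nabla(-\Delta)^{-\frac12}$ is said to be of weak type $(1,1)$ if, for some $C>0$,
\begin{align}\label{W11}
\mu\big(\{x;\ |\RR f(x)|>\lambda\}\big)\le C\,\frac{\|f\|_1}{\lambda},
\qquad \forall\,\lambda>0,\ f\in L^1\cap L^2 .
\end{align}
This paper gives an elementary proof of \eqref{W11}.

\subsection{The setting of Li and Zhu}

Let $\HH^n$ be the real hyperbolic space of dimension $n\ge2$. Let $M$ be a connected complete non-compact Riemannian manifold with heat kernel $p_t^M$, and let $\widetilde d$ be a quasi-distance inducing its topology. Write $\widetilde V(x,R)$ for the measure of the $\widetilde d$-ball with center $x$ and radius $R$. For $1\le q\le2$ and $0<\theta\le1$, Li and Zhu \cite{LZ23} consider the following conditions, where $C,c>0$ are independent of $x,y\in M$ and $R,t>0$:
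\begin{gather}
\widetilde V(x,2R)\le C\,\widetilde V(x,R), \tag{$ND$}\\
p_t^M(x,y)\le \frac{C}{\widetilde V(x,\sqrt t)}\,
\e^{-c\,(\widetilde d(x,y)^2/t)^\theta}, \tag{$GUE_\theta$}\\
\int_M|\nabla_x p_t^M(x,y)|^q\,\e^{c\,(\widetilde d(x,y)^2/t)^\theta}\,\dd\mu_M(x)
\le\frac{C}{t^{q/2}\,\widetilde V(y,\sqrt t)^{q-1}}. \tag{$WGE_{q,\theta}$}
\end{gather}

\subsection{Earlier results about Riesz transform}\label{known}

Coulhon and Duong \cite{CD99} obtained \eqref{W11} from volume doubling and a Gaussian upper bound for the heat kernel. Sub-Gaussian bounds were treated in \cite{CCFR17}. The product $\HH^n\times M$ is not doubling. In \cite{LZ23} the local part of $\RR$ is handled by a Calder\'on-Zygmund decomposition, and the part at infinity by sharp estimates for the heat kernel of $\HH^n$ and its gradient.

A different method was found by Ouyang, Spector and Stockdale \cite{OSS26}, who proved \eqref{W11} on $\R^n$ with $C=2$. They solve a fractional obstacle problem to write $f=g+(-\Delta)^{\frac12}u$, where $g$ is bounded and $u$ vanishes outside a set of controlled measure. Chen, Jiang, Li and Li \cite{CJLL26} extended this result to all complete manifolds, which settles the Coulhon-Duong conjecture and contains the theorem of Li and Zhu. For other applications of the obstacle method, see \cite{MWZ26,O26,GM26}. Ba\~nuelos, Hormozi and Volberg \cite{BHV26} found the sharp constant for a single Euclidean Riesz transform, together with a bound for its truncated second moment.

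The proof in \cite{CJLL26} is the simplest we know of in our setting, and its main work is the construction of $g$ and $u$. The Poisson semigroup is shown to be sub-Markovian by subordination, and this gives two truncation inequalities for its non-local generator. A penalized equation is then solved by minimization. Finally, an $L^1$ bound, a comparison principle and weak compactness are used to remove the penalization and to identify $g$ on the set where $u\neq0$.

\subsection{Main results}

The statement to be proved is \cite[Theorem 1]{LZ23}:

\begin{theo}\label{t1}
Let $M$ be as above and satisfy $(ND)$, $(GUE_\theta)$ and $(WGE_{q,\theta})$. Assume also that, for each $R_0>0$, the $\widetilde d$-balls of radius $R_0$, with the induced quasi-distance and measure, are doubling uniformly in their centers. Then the Riesz transform on $\HH^n\times M$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p\le2$.
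\end{theo}

As in \cite{CJLL26}, completeness is the only hypothesis that will be used. We deduce Theorem~\ref{t1} from the following inequality.

\begin{theo}\label{t2}
On every complete Riemannian manifold $\NN$,
\begin{align}\label{main}
\int_\NN\min\{|\RR f|,\lambda\}^2\,\dd\mu\le2\lambda\,\|f\|_1,
\qquad\forall\,\lambda>0,\ f\in L^1\cap L^2 .
\end{align}
\end{theo}

Inequality \eqref{main} also follows from the decomposition in \cite{CJLL26}, so our contribution is the proof. We never construct that decomposition, and none of the steps listed at the end of Section~\ref{known} is needed. Every auxiliary function is given by an explicit formula.

Several ingredients have earlier sources. From \cite{OSS26} we take the idea of subtracting from $\RR f$ a gradient which vanishes wherever a bounded companion function stays below its bound. The system in Lemma~\ref{CR} is a staggered difference version of the Cauchy-Riemann system of Stein and Weiss \cite{SW60}. The recursion in Lemma~\ref{key} is a two-sided form of Lindley's recursion \cite{L52}, a close relative of the one behind Garsia's proof of the maximal ergodic theorem \cite{Ga65}. The monotone quantity is modeled on the Rellich identity (see Remark~\ref{rellich}).

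Section~\ref{S2} sets up the discrete Cauchy-Riemann system, and Section~\ref{S3} proves both theorems. The heat maximal operator, which is also studied in \cite{LZ23}, is not considered here.

\section{Preliminaries}\label{S2}

\subsection{Two basic facts about $W^{1,2}$}

Set $A=(-\Delta)^{\frac12}$ and $W=W^{1,2}(\NN)=\{u\in L^2;\ |\nabla u|\in L^2\}$. The first fact is that on a complete manifold, $A$ is a non-negative self-adjoint operator on $L^2$ with
\begin{align}\label{form}
\operatorname{Dom}A=W,\qquad \|Au\|_2=\|\nabla u\|_2,\quad\forall\,u\in W
\end{align}
(see \cite{S83,G09}). Thus $Au\mapsto\nabla u$ is an isometry on the range of $A$. The Riesz transform $\RR$ is its continuous extension to $(\ker A)^\perp$, and is set equal to zero on $\ker A$. From this definition and polarization we get, for $u\in W$ and $\varphi\in L^2$,
\begin{align}\label{R}
\RR Au=\nabla u,\qquad
\<\RR\varphi,\nabla u\>=\<\varphi,Au\>,\qquad
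\|\RR\varphi\|_2=\|\chi_{(0,\infty)}(A)\,\varphi\|_2\le\|\varphi\|_2 .
\end{align}
On $\HH^n\times M$ one has $A\ge\frac{n-1}{2}$, so $\RR$ is simply $\nabla A^{-1}$, the operator studied in \cite{LZ23}.

The second fact is the chain rule for the truncation at height $\lambda>0$,
$$T(s)=\max\{-\lambda,\min\{s,\lambda\}\},\qquad s\in\R .$$
If $w\in W$, then $g=T(w)$ and $u=w-T(w)$ belong to $W$, and almost everywhere
\begin{align}\label{chain}
\nabla g=\chi_{\{|w|<\lambda\}}\nabla w,\qquad
\nabla u=\chi_{\{|w|\ge\lambda\}}\nabla w .
\end{align}
This is \cite[Theorem 7.8]{GT01}, applied in local charts. In particular, $\<\nabla u,\nabla g\>=0$.

\subsection{A discrete Cauchy-Riemann system}

The Poisson extension $F=\e^{-tA}f$ and its conjugate $G=\RR F$ satisfy $\partial_tG=-\nabla F$ and $\partial_tF=\operatorname{div}G$. We shall use a version of these equations with a time step $h>0$.

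For $s\ge0$, let $\beta(s)=2/(s+\sqrt{s^2+4})$ be the positive root of $\beta^2+s\beta=1$. The function $\beta$ is continuous, $\beta(0)=1$, and $0<\beta(s)<1$ for $s>0$. Put $B=\beta(hA)$. Since $s\beta(s)=1-\beta(s)^2$ is bounded, the spectral theorem shows that $B$ maps $L^2$ into $W$ and that
\begin{align}\label{B}
hAB=I-B^2 .
\end{align}

\begin{lem}\label{CR}
Let $f\in L^2$ and $h>0$. For integers $k\ge0$ set $f_k=B^{2k}f$ and $G_k=\RR Bf_k$. Then $f_{k+1}\in W$, and
\begin{gather}
G_k-G_{k+1}=h\nabla f_{k+1},\label{CR1}\\
h\,\<G_k,\nabla g\>=\<f_k-f_{k+1},g\>,\qquad\forall\,g\in W.\label{CR2}
\end{gather}
\end{lem}

\begin{proof}
The function $f_{k+1}=B^2f_k$ lies in the range of $B$, hence in $W$. By \eqref{B} and \eqref{R},
\begin{gather*}
G_k-G_{k+1}=\RR(I-B^2)Bf_k=h\,\RR AB^2f_k=h\nabla f_{k+1},\\
h\,\<G_k,\nabla g\>=h\,\<Bf_k,Ag\>=\<hABf_k,g\>=\<f_k-f_{k+1},g\>.\qedhere
\end{gather*}
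\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{S3}

\subsection{Repeated truncation}

\begin{lem}\label{key}
Let $f\in L^1\cap L^2$ and $h,\lambda>0$, and let $f_k$, $G_k$ be as in Lemma~\ref{CR}. For every integer $N\ge1$,
$$\int_\NN\min\{|G_0|,\lambda\}^2\,\dd\mu\le2\lambda\,\|f\|_1+\|G_N\|_2^2 .$$
\end{lem}

\begin{proof}
We descend from level $N$ to level $0$, truncating at each step and passing the excess on to the next one. Start from $w_N=g_N=u_N=0$, and for $k=N-1,\dots,0$ define
\begin{align}\label{rec}
w_k=f_{k+1}+u_{k+1},\qquad g_k=T(w_k),\qquad u_k=w_k-g_k .
\end{align}
All these functions belong to $W$, and
\begin{align}\label{diff}
u_k-u_{k+1}=f_{k+1}-g_k .
\end{align}
For $0\le k\le N$ set
$$Z_k=G_k-h\nabla u_k,\qquad E_k=\|Z_k\|_2^2+\|g_k\|_2^2-2\<f_k,g_k\> .$$
We claim that for $0\le k<N$,
\begin{align}\label{mono}
E_k\ \le\ \|Z_{k+1}\|_2^2+\|g_k\|_2^2-2\<f_{k+1},g_k\>\ \le\ E_{k+1}.
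\end{align}

By \eqref{CR1} and \eqref{diff}, $Z_{k+1}=Z_k-h\nabla g_k$. Expanding the square, and then using $\<\nabla u_k,\nabla g_k\>=0$ and \eqref{CR2}, we find
$$\|Z_k\|_2^2-\|Z_{k+1}\|_2^2\le2h\,\<Z_k,\nabla g_k\>
=2h\,\<G_k,\nabla g_k\>=2\<f_k-f_{k+1},g_k\> .$$
This is the first inequality in \eqref{mono}.

Next, $T(s)$ and $s-T(s)$ are both non-decreasing in $s$. Comparing their values at $w_k$ and $w_{k+1}$, and using \eqref{diff}, we obtain pointwise
$$(f_{k+1}-g_k)(g_k-g_{k+1})=(u_k-u_{k+1})(g_k-g_{k+1})\ge0 .$$
So $g_k$ lies between $f_{k+1}$ and $g_{k+1}$, and therefore $\|f_{k+1}-g_k\|_2^2\le\|f_{k+1}-g_{k+1}\|_2^2$. After expansion, this is the second inequality in \eqref{mono}.

Consequently $E_0\le E_N=\|G_N\|_2^2$. On $\{|w_0|<\lambda\}$ we have $Z_0=G_0$ almost everywhere by \eqref{chain}, while on $\{|w_0|\ge\lambda\}$ we have $|g_0|=\lambda$. Since $f_0=f$ and $|g_0|\le\lambda$, it follows that
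\[
\int_\NN\min\{|G_0|,\lambda\}^2\,\dd\mu\le\|Z_0\|_2^2+\|g_0\|_2^2
=E_0+2\<f,g_0\>\le\|G_N\|_2^2+2\lambda\,\|f\|_1 .\qedhere
\]
\end{proof}

\begin{remark}\label{rellich}
The origin of $E_k$ can be seen by switching off the truncation. Then $u_k=0$ and $g_k=f_{k+1}$ for $k<N$, so that $E_k=\|G_k\|_2^2-\|f_k\|_2^2+\|f_k-f_{k+1}\|_2^2$. This is a discrete form of $\|G\|_2^2-\|F\|_2^2$, which the Rellich identity shows to be independent of $t$.
\end{remark}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $h>0$. Since $0<\beta<1$ on $(0,\infty)$, \eqref{R} and dominated convergence in the spectral theorem give
$$\|G_N\|_2=\big\|\chi_{(0,\infty)}(A)\,\beta(hA)^{2N+1}f\big\|_2\longrightarrow0
\qquad\text{as } N\to\infty .$$
Hence Lemma~\ref{key} yields
$$\int_\NN\min\{|\RR\,\beta(hA)f|,\lambda\}^2\,\dd\mu\le2\lambda\,\|f\|_1 .$$
Now let $h\to0$. For each $s\ge0$, $\beta(hs)\to1$ boundedly, so $\beta(hA)f\to f$ and $\RR\,\beta(hA)f\to\RR f$ in $L^2$. The map $\xi\mapsto\min\{|\xi|,\lambda\}$ is $1$-Lipschitz, so the left-hand side converges to that of \eqref{main}.
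\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The product $\HH^n\times M$ is complete, so Theorem~\ref{t2} applies. The integrand in \eqref{main} equals $\lambda^2$ on $\{|\RR f|>\lambda\}$, which gives \eqref{W11} with $C=2$. The sublinear map $f\mapsto|\RR f|$ is also bounded on $L^2$ by \eqref{R}. By the Marcinkiewicz interpolation theorem, $\RR$ is bounded on $L^p$ for $1<p\le2$. For complex-valued $f$, we treat the real and imaginary parts separately, which changes the constants by an absolute factor.
\end{proof}

\section{A generalization}

The manifold entered the proof only through \eqref{form} and \eqref{chain}. Both remain true when $\mu$ has a smooth positive density with respect to the Riemannian measure and $\Delta$ is the corresponding weighted Laplacian (see \cite{G09}). Theorem~\ref{t2} therefore holds, with the same proof, on every complete weighted Riemannian manifold. This includes the Riesz transform on the weighted products $\mathcal E\times M$ of \cite[Section 6]{LZ23}.

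\end{document}
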